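\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\theoremstyle{definition}
\newtheorem{nn}{}[section]
\newcommand{\dF}{\delta_{\mathrm{Fal}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Sharp bounds for Faltings's delta function}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

In Arakelov theory, the archimedean places of a number field provide additional fibers of an arithmetic surface. Such a fiber is a compact Riemann surface $X$, and its contribution to the arithmetic Noether formula of G.~Faltings \cite{Fal} is the invariant $\dF(X)$. In fixed genus, the behavior of $\dF$ under degeneration is known from \cite{Jor}, \cite{Wen}, and \cite{dJ}. R.~Wilms \cite{Wil} proved the lower bound $\dF(X)>-2g_X\log(2\pi^4)$, where $g_X$ is the genus, and A.~Javanpeykar \cite{Jav} bounded $\dF(X)$ in terms of the Belyi degree.

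A.~N.~Parshin asked for an effective upper bound in terms of hyperbolic geometry, and J.~Jorgenson and J.~Kramer gave one in \cite{JK2}, building on \cite{JK1}. Write $\ell_X$ for the systole and $\lambda_{X,1}$ for the first non-zero eigenvalue of the hyperbolic Laplacian. For an unramified covering $X\to X_0$, their main theorem reads
\begin{align}\label{old}
\dF(X)\leq\frac{10^{15}\,g_{X_0}\,e^{8\pi g_{X_0}/\ell_{X_0}+\ell_{X_0}}}{(1-e^{-\ell_{X_0}/4})^5(1-s_{X_0,1})}\cdot\frac{g_X}{\lambda_X},
\end{align}
where $\lambda_X=\frac12\min\{\lambda_{X,1},\frac7{64}\}$ and $s_{X_0,1}=\frac12+(\frac14-\lambda_{X_0,1})^{1/2}$. Recently, together with L.~Smajlovi\'c and P.~Spilioti \cite{JKSS}, they showed that $\dF(X)/g_X$ converges along sequences which tend to the hyperbolic plane in the Benjamini--Schramm sense, provided that $\ell_X$ and $\lambda_{X,1}$ stay bounded below. For the related Zhang--Kawazumi invariant, J.~Yu, X.~Yuan, and S.~Zhou \cite{YYZ} obtained the upper bound $10^6g_X^5\max\{1,1/\ell_X\}$.

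In this article we determine the best bound of the type \eqref{old}. Since $\ell_X\geq\ell_{X_0}$, and since every surface covers itself, the best bound in terms of $g_X$, $\ell_{X_0}$, $\lambda_{X,1}$ is
\begin{align*}
M(g,\ell,\lambda):=\sup\{\dF(X)\mid g_X=g,\ \ell_X\geq\ell,\ \lambda_{X,1}\geq\lambda\}.
\end{align*}
Our main results are Theorems~\ref{upper} and~\ref{optimal}. They show that, for all $g\geq2$ and all $\ell$, $\lambda$ below an absolute constant,
\begin{align}\label{order}
M(g,\ell,\lambda)\asymp\frac g\ell+\min\bigg\{\frac{g^2}{\ell},\frac g{\sqrt{\ell\lambda}}\bigg\}
\end{align}
with absolute implied constants. They also give the leading constants: as $g\to\infty$ and $\ell,\lambda\to0$,
\begin{align}\label{asymp}
M(g,\ell,\lambda)\sim
\begin{cases}
2\pi^2\,g^2/\ell&\text{if }\lambda g^2/\ell\to0,\\[1mm]
\sqrt{3/2}\;\pi^2\,g/\sqrt{\ell\lambda}&\text{if }\lambda g^2/\ell\to\infty\text{ and }\lambda/\ell\to0,\\[1mm]
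\frac83\pi^2\,g/\ell&\text{if }\lambda/\ell\to\infty.
\end{cases}
\end{align}
Thus the exponential factor, the genus of $X_0$, and the spectrum of $X_0$ all disappear from \eqref{old}. The correct power of the spectral gap is $-1/2$, and without any spectral hypothesis the maximal growth is $2\pi^2g^2/\ell$. The upper bounds are effective. In the first two ranges they are attained asymptotically by unramified coverings of a surface of genus two. In the transition ranges $\lambda\asymp\ell/g^2$ and $\lambda\asymp\ell$, we obtain only the order of magnitude \eqref{order}.

Starting from the formula for $\dF(X)$ in \cite{JK1}, we reduce the first two cases of \eqref{asymp} to sharp bounds for the sum of the reciprocals of the small eigenvalues. The order of magnitude of these bounds already follows from the estimate $\lambda_{X,j}\geq c\min\{1,\ell_X\}j^2/g_X^2$ $(j\leq2g_X-3)$, which is contained in the work of R.~Gross, G.~Lachman, and A.~Nachmias \cite{GLN}; see also \cite{WX}. Our task is to find the constants. The main tool is an inequality for electrical networks with the sharp constant $\pi/4$ (Proposition~\ref{network}). It is related to the bound of R.~Oliveira and Y.~Peres \cite{OP} for hitting times in terms of the square root of the relaxation time. The comparison of small eigenvalues with those of a graph is a classical idea; see \cite{Bur} and \cite{Bus}. Here it has to be carried out uniformly in the genus and without losing a constant factor.

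Section~2 fixes notations, and section~3 relates $\dF(X)$ to small eigenvalues and short geodesics. In section~4 we prove the inequalities for networks, which we transfer to surfaces in section~5. Section~6 contains the main theorems and the extremal examples, and section~7 treats ramified coverings and Parshin's construction. A calculus lemma is proved in the appendix.

\section{Basic notations}

\begin{nn}
\textbf{Hyperbolic metric and small eigenvalues.} Throughout, $X$ is a compact Riemann surface of genus $g=g_X\geq2$ with its metric of curvature $-1$. We write $\mu$ for the area measure, $A=4\pi(g-1)$ for the total area, $d$ for the distance, $\iota(z)$ for the injectivity radius, and $\|\cdot\|$ for the $L^2$-norm. The Laplacian $\Delta\geq0$ has eigenvalues $0=\lambda_0<\lambda_1\leq\lambda_2\leq\dots$, and $\lambda_{2g-2}>1/4$ by \cite{OR}. We put
\begin{align*}
T_X:=\sum_{j=1}^{2g-3}\frac1{\lambda_j}.
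\end{align*}
The letters $C$, $c$ denote positive absolute constants, which may change from line to line. A subscript indicates the only parameter on which a constant depends. All constants in our upper bounds are effectively computable.
\end{nn}

\begin{nn}\label{collars}
\textbf{Short geodesics and collars.} Let $a_0:=2\operatorname{arsinh}(1)$. A primitive unoriented closed geodesic $\gamma$ is \emph{short} if its length $\ell_\gamma$ is at most $a_0$. We put
\begin{align*}
L_X:=\sum_{\gamma\text{ short}}\frac1{\ell_\gamma}.
\end{align*}
We recall the collar theorem from \cite[Chapter~4]{Bus}. The short geodesics are simple, and there are at most $3g-3$ of them. Their collars $\cC_\gamma$, of half-width $\operatorname{arsinh}(1/\sinh(\ell_\gamma/2))$, are pairwise disjoint, and each half-collar has area at most $2$. In conformal coordinates, $\cC_\gamma$ is the cylinder $[0,h_\gamma]\times\mathbb R/\mathbb Z$ with the metric $\sigma(x)^2(\mathrm dx^2+\mathrm dy^2)$, where
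\begin{align*}
h_\gamma=\frac{\pi-2\arctan\sinh(\ell_\gamma/2)}{\ell_\gamma},\qquad\sigma(x)=\frac{\ell_\gamma}{\cos(\ell_\gamma(x-h_\gamma/2))}.
\end{align*}
For $0<x\leq h_\gamma/2$, these formulas give
\begin{align}\label{sigma}
\frac\pi{\ell_\gamma}-1\leq h_\gamma\leq\frac\pi{\ell_\gamma},\qquad\max\Big\{\ell_\gamma,\frac1{x+1/2}\Big\}\leq\sigma(x)\leq\min\Big\{3,\frac\pi{2x}\Big\}.
\end{align}
We have $\sinh\iota\geq1$ outside the collars and $\sinh\iota\geq\min\{1,\sigma/2\}$ inside them.

For a half-collar $H$, let $f_H$ be the mean of a function $f$ over the outer boundary circle of $H$. If $H$, $H'$ are the two halves of $\cC_\gamma$, then
\begin{align}\label{hardy}
\int_H|f-f_H|^2\mu\leq C\int_H|\nabla f|^2\mu,\qquad|f_H-f_{H'}|^2\leq h_\gamma\int_{\cC_\gamma}|\nabla f|^2\mu.
\end{align}
The first inequality follows from \eqref{sigma}, using Wirtinger's inequality on each circle and Hardy's inequality for the circular means. The second is the Cauchy--Schwarz inequality.

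Finally, by \cite[Lemma~6.6.4]{Bus}, there are at most $(g-1)e^{t+6}$ oriented closed geodesics of length at most $t$ which are not iterates of short ones.
\end{nn}

\begin{nn}
\textbf{Green's function and Selberg zeta function.} Let $G(z,w)$ be the Green's function with $\Delta G(z,\cdot)=\delta_z-1/A$ and mean zero. Put $G_{\mathbb H}(t):=-\frac1{2\pi}\log\tanh(t/2)$ and
\begin{align*}
F(z):=\lim_{w\to z}\big(G(z,w)-G_{\mathbb H}(d(z,w))\big),\qquad E_X:=\|\nabla F\|^2.
\end{align*}
For $s>1$, the Selberg zeta function is given by
\begin{align*}
\log Z_X(s)=-\sum_\gamma\sum_{n\geq1}\frac{e^{-sn\ell_\gamma}}{n(1-e^{-n\ell_\gamma})},
\end{align*}
where $\gamma$ runs through the oriented primitive closed geodesics. It has a simple zero at $s=1$, and we let $c_X$ be the constant term of $Z_X'/Z_X$ there. In the variable $\tau=s(s-1)>0$, the trace formula states that
\begin{align}\label{trace}
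-\frac{\mathrm d^2}{\mathrm d\tau^2}\log Z_X=\sum_{j\geq0}\frac1{(\lambda_j+\tau)^2}-I(\tau),\qquad I(\tau):=(g-1)\int_{\mathbb R}\frac{r\tanh(\pi r)\,\mathrm dr}{(r^2+\frac14+\tau)^2}.
\end{align}
Note that $0\leq I(\tau)\leq(g-1)/(\tau+\frac14)$.
\end{nn}

\begin{nn}
\textbf{Networks.} A \emph{network} $\cN$ consists of a finite set $V$, masses $m_v>0$, and a form $\cE(\varphi)=\sum_{\{u,v\}}c_{uv}(\varphi_u-\varphi_v)^2$ with $c_{uv}\geq0$ which vanishes only on the constants. We denote its eigenvalues relative to $\|\varphi\|^2=\sum m_v\varphi_v^2$ by $0=\nu_0<\nu_1\leq\dots$, with $\nu_j=\infty$ for $j\geq|V|$. The effective resistance $r(u,v):=\sup_\varphi(\varphi_u-\varphi_v)^2/\cE(\varphi)$ is a metric on $V$. Writing $A$ also for the total mass, we obtain by expansion in eigenfunctions
\begin{align}\label{kirchhoff}
T_\cN:=\sum_{j\geq1}\frac1{\nu_j}=\frac1A\sum_{\{u,v\}}m_um_v\,r(u,v).
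\end{align}

We will use the following comparison principle. Let each of $\cE$, $\cE'$ be the form of a network or the Dirichlet integral of $X$, with eigenvalues $\nu_j$, $\nu_j'$. Suppose that a linear map $J$ satisfies $\cE'(Jf)\leq a^2\cE(f)$ and $\|f\|\leq\|Jf\|+b\,\cE(f)^{1/2}$. Then
\begin{align}\label{compare}
\nu_j^{-1/2}\leq a\,(\nu_j')^{-1/2}+b\qquad(j\geq1).
\end{align}
To see this, apply both hypotheses to an $f\neq0$ in the span of the first $j+1$ eigenfunctions of $\cE$ for which $Jf$ is orthogonal to the first $j$ eigenfunctions of $\cE'$.
\end{nn}

\section{Faltings's delta function in spectral terms}

\begin{nn}
\textbf{The formula of Jorgenson and Kramer.} The function $F$ is the one defined by a heat kernel integral in \cite{JK1}. Theorem~3.8 and Appendix~1 of that paper (see also \cite[Theorem~3.2]{JK2}) give
\begin{align}\label{JK}
\dF(X)=2\pi\Big(1-\frac1g\Big)E_X-6\log Z_X'(1)+2c_X+c(g),\qquad\mu_{\mathrm{can}}=\Big(\frac1A+\frac{\Delta F}{2g}\Big)\mu.
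\end{align}
Here $c(g)$ depends only on $g$, and we need only that $|c(g)|\leq11g$. Since the canonical measure $\mu_{\mathrm{can}}$ is a probability measure, we have $\int_X|\Delta F|\,\mu\leq4g$.
\end{nn}

We first bound $E_X$ without any spectral information, by the method of the classical area theorem.

\begin{nn}\label{gradient}
\textbf{Lemma.} \emph{We have $|\nabla F|\leq\frac9{8\pi}\coth(\iota/2)$ on $X$, and $2\pi E_X\leq61g+41L_X$.}
\begin{proof}
Center the disc model at $z_0\in X$ and divide the coordinate by $\tanh(\iota(z_0)/2)$. This gives a coordinate disc $|\zeta|<1$ in $X$. Let $\partial$ be the derivative in the direction of $\operatorname{Re}\zeta$, and put $\xi(w):=2\pi\,\partial_zG(z,w)|_{z=z_0}$. This function is harmonic on $X\setminus\{z_0\}$ and has mean zero. In the disc,
\begin{align*}
\xi=b_0+\operatorname{Re}\Big(\frac1\zeta+\sum_{n\geq1}b_n\zeta^n\Big).
\end{align*}
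The regular part $G(\zeta',\zeta)+\frac1{2\pi}\log|\zeta-\zeta'|$ is symmetric, and on the diagonal it differs from $F$ by a smooth radial function. Hence $b_0=\pi\,\partial F(z_0)$.

By Green's formula, the Dirichlet integral of $\xi$ over $X\setminus\{|\zeta|<r\}$ equals $\pi(r^{-2}-\sum n|b_n|^2r^{2n})$. Letting $r\to1$, we find $\sum n|b_n|^2\leq1$. On the circle $|\zeta|=3/4$, the Cauchy--Schwarz inequality now gives
\begin{align*}
|\xi-b_0|\leq\frac43+\sqrt{\log(16/7)}<\frac94.
\end{align*}
By the maximum principle, this holds on all of $X\setminus\{|\zeta|<3/4\}$. The integral of $\xi-b_0$ over $|\zeta|<3/4$ vanishes by rotational symmetry. As $\xi$ has mean zero, we conclude that $|b_0|\leq9/4$. The direction was arbitrary, and the metric at $z_0$ is $2\tanh(\iota(z_0)/2)|\mathrm d\zeta|$, so the first claim follows.

For the second claim, use $\coth^2(\iota/2)\leq2+4/\sinh^2\iota$. By subsection~\ref{collars}, the integral of the right-hand side is at most $6A+16\sum h_\gamma\leq24\pi g+16\pi L_X$.
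\end{proof}
\end{nn}

\begin{nn}\label{spectral}
\textbf{Proposition.} \emph{We have
\begin{align}\label{twosided}
2T_X+12L_X-120g\leq\dF(X)\leq2T_X+12g\log(1+T_X/g)+70L_X+15000g.
\end{align}
Moreover, for $0<\ell\leq\min\{1,\ell_X\}$,}
\begin{align}\label{refined}
\dF(X)=2\pi\Big(1-\frac1g\Big)E_X+2\pi^2L_X+O\big(T_X+g\log(2/\ell)\big).
\end{align}
\begin{proof}
The function $D(\tau):=\log(Z_X(s)/\tau)$ satisfies $D(0)=\log Z_X'(1)$ and $D'(0)=c_X-1$. Integration by parts gives
\begin{align*}
-6D(0)+2D'(0)=-6D(2)+14D'(2)-\int_0^2(2+6\tau)D''(\tau)\,\mathrm d\tau.
\end{align*}
For a polynomial $q(u)$ and for $\lambda>0$, we put
\begin{align*}
\cS[q]&:=\sum_\gamma\sum_{n\geq1}\frac{q(n\ell_\gamma)e^{-2n\ell_\gamma}}{n(1-e^{-n\ell_\gamma})},\\
\Phi(\lambda)&:=\int_0^2\frac{2+6\tau}{(\lambda+\tau)^2}\,\mathrm d\tau=\frac2\lambda+6\log\Big(1+\frac2\lambda\Big)-\frac{14}{\lambda+2}.
\end{align*}
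Since $\tau=2$ corresponds to $s=2$, formulas \eqref{trace} and \eqref{JK} yield
\begin{align*}
\dF(X)=2\pi\Big(1-\frac1g\Big)E_X+\cS\Big[6+\frac{14u}3\Big]+\sum_{j\geq1}\Phi(\lambda_j)+c_1(g),
\end{align*}
where $c_1(g)=c(g)+6\log2-5-\int_0^2(2+6\tau)I(\tau)\,\mathrm d\tau$ lies in $[-27g,11g]$.

The function $(\lambda+2)^2\Phi(\lambda)$ is decreasing, and it is less than $76$ at $\lambda=1/4$. Hence \eqref{trace} at $\tau=2$ shows that
\begin{align*}
0\leq\sum_{j\geq2g-2}\Phi(\lambda_j)\leq76\Big(\frac{4g}9+\cS\Big[\frac{2u}{27}+\frac{u^2}9\Big]\Big).
\end{align*}
With $p(u):=6+11u+9u^2$, we arrive at
\begin{align}\label{sandwich}
\cS[6]-27g\leq\dF(X)-2\pi\Big(1-\frac1g\Big)E_X-\sum_{j=1}^{2g-3}\Phi(\lambda_j)\leq\cS[p]+45g.
\end{align}
By the concavity of the logarithm, the sum over $j$ lies between $2T_X-14g$ and $2T_X+12g\log(1+T_X/g)$.

By partial summation and the counting bound in subsection~\ref{collars}, the geodesics which are not short contribute to $\cS[p]$ at most
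\begin{align*}
\frac{(g-1)e^6}{1-e^{-a_0}}\int_{a_0}^\infty(1+4u+18u^2)e^{-u}\,\mathrm du=(g-1)e^6\,\frac{41+40a_0+18a_0^2}{2+2\sqrt2}<14000g.
\end{align*}
Each short geodesic occurs with two orientations. Since $p(u)\leq8e^{3u/2}$ and $(1-e^{-u})^{-1}\leq e^{u/2}/u$, the short geodesics contribute at most $\frac83\pi^2L_X<27L_X$. Their terms with $n=1$ also show that $\cS[6]\geq12L_X-72g$. Together with Lemma~\ref{gradient}, this proves \eqref{twosided}.

Finally, for $q=6$ and for $q=p$ we have $q(u)e^{-2u}/(1-e^{-u})=6/u+O(\min\{1,1/u\})$. Summing over $n$ gives $\cS[q]=2\pi^2L_X+O(g\log(2/\ell))$ in both cases, so \eqref{refined} follows from \eqref{sandwich}.
\end{proof}
\end{nn}

The next two lemmas are needed when the spectral gap is large compared with the systole.

\begin{nn}\label{energy}
\textbf{Lemma.} \emph{Let $0<\ell\leq\min\{1,\ell_X\}$ and $0<\lambda\leq\min\{1,\lambda_1\}$, and put $B:=1/\lambda+\log(2/\ell)$. Then}
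\begin{align*}
\big|\sqrt{E_X}-\sqrt{\pi L_X/3}\,\big|\leq C\sqrt{gB}.
\end{align*}
\begin{proof}
Define $q:=x(h_\gamma-x)/h_\gamma$ on each collar, and $q:=0$ elsewhere. Then $\|\nabla q\|^2=\sum h_\gamma/3=\pi L_X/3+O(g)$, and $\Delta q$ is a measure of total variation at most $12g$. Therefore
\begin{align*}
\|\nabla(F-q)\|^2=\int_X(F-q)\,\Delta(F-q)\leq16g\sup|F-q|,
\end{align*}
and it suffices to show that $|F-q|\leq CB$.

Let $X'$ be obtained from $X$ by removing the part $1<x<h_\gamma-1$ of every collar. On $X'$ we have $\iota>1/4$ and $q\leq1$. For $z\in X'$, let $\beta_z$ be the uniform probability density on the disc of radius $1/4$ about $z$. Let $k_z$ be the radial function supported in this disc with $\Delta k_z=\delta_z-\beta_z$, and let $\bar k$ be its mean over $X$. Then $G(z,\cdot)=G\beta_z+k_z-\bar k$. Applying this twice, we obtain for $z,w\in X'$
\begin{align}\label{thick}
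G(z,w)=k_z(w)+\langle\beta_z,k_w\rangle-2\bar k+\langle\beta_z,G\beta_w\rangle=G_{\mathbb H}(d(z,w))+O(1/\lambda),
\end{align}
because the operator $G$ has norm $1/\lambda_1$. This proves the claim on $X'$.

Now let $z=(x,y)\in\cC_\gamma$ with $1<x<h_\gamma-1$. Let $G_\gamma$ be the Dirichlet Green's function of the collar, extended by zero. For $w=(x',y')$ in the collar, we have
\begin{align}\label{cyl}
G_\gamma(z,w)=\frac{\min\{x,x'\}(h_\gamma-\max\{x,x'\})}{h_\gamma}-\frac1{2\pi}\log\big|1-e^{-2\pi(|x-x'|+i(y-y'))}\big|+O(1),
\end{align}
since the error is harmonic in $w$ and bounded on the boundary. By \eqref{sigma}, the mean $t$ of $G_\gamma(z,\cdot)$ over $X$ is thus $O(\log(2/\ell))$.

Let $\omega$ be the harmonic measure of $\partial\cC_\gamma$ seen from $z$. Its density is bounded, by comparison with a half-infinite cylinder, so \eqref{thick} gives $\langle\omega,G\omega\rangle=O(1/\lambda)$. Comparing Laplacians and means, we find $G(z,\cdot)-G\omega=G_\gamma(z,\cdot)-t$. Integration against $\omega$ gives $(G\omega)(z)=\langle\omega,G\omega\rangle-t$, and hence
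\begin{align*}
\lim_{w\to z}\big(G(z,w)-G_\gamma(z,w)\big)=\langle\omega,G\omega\rangle-2t=O(B).
\end{align*}
With \eqref{cyl} and $|\log\sigma|\leq C\log(2/\ell)$, this yields $F(z)=q(z)+O(B)$.
\end{proof}
\end{nn}

\begin{nn}\label{count}
\textbf{Lemma.} \emph{We have $L_X\leq g/\ell_X+100g/\lambda_1$.}
\begin{proof}
Suppose that $g+1$ short geodesics have length at most $b$. They disconnect $X$. Choose a component $Y$ of their complement of area $2\pi n\leq A/2$; it has at most $3n$ boundary curves. Let $f$ vanish outside $Y$, increase linearly in $x$ from $0$ to $1$ across the half-collars of these curves, and equal $1$ on the rest of $Y$. Since $h_\gamma\geq1/\ell_\gamma$, we have $\|\nabla f\|^2\leq6nb$. On the other hand, $\|f\|^2-(\int f\mu)^2/A\geq\|f\|^2/2\geq(\pi-3)n$. Thus $\lambda_1<50b$. It follows that all but at most $g$ of the short geodesics have length at least $\lambda_1/50$, which proves the lemma.
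\end{proof}
\end{nn}

\section{Sharp bounds for networks}

In a rooted tree, we denote the parent of a vertex $v$ by $v'$.

\begin{nn}\label{tree}
\textbf{Lemma.} \emph{Let $U$ be a finite tree with root $o$, and let $\rho,\Lambda>0$. For $v\in U$, let $m_v>0$, $0\leq s_v\leq\rho m_v$, and $0\leq\theta_v\leq1$, with $\theta_o=0$. For $\xi\in\mathbb R^U$, define recursively
\begin{align*}
\phi_v:=\theta_v\phi_{v'}+\sqrt{s_v}\,\xi_v,\qquad R_v:=\theta_v^2R_{v'}+s_v.
\end{align*}
If $\sum m_v\phi_v^2<\Lambda\sum\xi_v^2$ for all $\xi\neq0$, then}
\begin{align*}
\sum_{v\in U}m_vR_v\leq\frac\pi4\sqrt{\rho\Lambda}\sum_{v\in U}m_v+\frac\rho2\sum_{v\in U}m_v^2.
\end{align*}
\begin{proof}
Replacing $m_v$ by $m_v\sqrt{\rho/\Lambda}$ and $s_v$ by $s_v/\sqrt{\rho\Lambda}$, we may assume that $\rho=\Lambda=1$.

(i) We maximize the negative definite form $\sum(m_v\phi_v^2-\xi_v^2)$ one variable at a time, starting at the leaves. Once the proper descendants of $v$ have been eliminated, the subtree at $v$ contributes $w_v\phi_v^2-\xi_v^2$, where
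\begin{align*}
w_v=m_v+\sum_{u'=v}\frac{\theta_u^2w_u}{1-s_uw_u}.
\end{align*}
Taking $\xi_v=1$ and $\xi=0$ outside this subtree shows that $s_vw_v<1$, so the elimination can continue.

Again starting at the leaves, we define
\begin{align*}
y_v:=m_v-s_v+\sum_{u'=v}\theta_u^2z_u,\qquad z_v:=\tan(s_v+\arctan y_v).
\end{align*}
We claim that $s_v+\arctan y_v<\pi/2$ and $0\leq z_v\leq w_v/(1-s_vw_v)$. If this holds for the children of $v$, then $y_v\geq0$ and $y_v+s_v\leq w_v$. The function $P(t):=(y_v+t)/(1-t(y_v+t))$ is therefore finite on $[0,s_v]$, and
\begin{align*}
P'(t)=\frac{1+(y_v+t)^2}{(1-t(y_v+t))^2}\geq1+P(t)^2.
\end{align*}
Hence $s_v+\arctan y_v\leq\arctan P(s_v)$, and $P(s_v)\leq w_v/(1-s_vw_v)$. This proves the claim.

(ii) We now use the domain $\cD$ and the function $\Psi$ of Lemma~A.1. By the definition of $z_v$, we have $(R_v-s_v,z_v)\in\cD$ if and only if $(R_v,y_v)\in\cD$. This holds at the root, where $R_o=s_o$. If it holds at $v$ and $u'=v$, then $(R_v,\theta_u^2z_u)\in\cD$, so it holds at $u$ by Lemma~A.1~(c). Thus it holds at every vertex.

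Let $J_v$ be the sum of $m_u(R_u-\pi/4)-s_u^2/2$ over the subtree at $v$. We show by induction from the leaves that $J_v\leq\Psi(R_v-s_v,z_v)$. Using parts (c), (a), and (b) of Lemma~A.1 in turn, we obtain
\begin{align*}
J_v&\leq\sum_{u'=v}\Psi(R_v,\theta_u^2z_u)+(m_v-s_v)\Big(R_v-\frac\pi4\Big)+s_v\Big(R_v-\frac{s_v}2-\frac\pi4\Big)\\
&\leq\Psi(R_v,y_v)+s_v\Big(R_v-\frac{s_v}2-\frac\pi4\Big)\leq\Psi(R_v-s_v,z_v).
\end{align*}
At the root this gives $J_o\leq\Psi(0,z_o)=0$. Since $s_v\leq m_v$, the lemma follows.
\end{proof}
\end{nn}

\begin{nn}\label{network}
\textbf{Proposition.} \emph{Let $\cN$ be a network of total mass $A$, all of whose masses are at most $m_*$. Suppose that $V$ carries the structure of a rooted tree such that $r(v,v')\leq\rho m_v$ for every vertex $v$ other than the root. Then, for $0<\eps\leq1$,}
\begin{align}
T_\cN&\leq\frac{\rho A^2}6+\rho m_*A,\label{net1}\\
T_\cN&\leq(1+\eps)^{3/2}\,\frac\pi4\,A\sqrt{\frac\rho{\nu_1}}+\rho m_*A+\frac1{\eps^2\nu_1}.\label{net2}
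\end{align}
\begin{proof}
We may assume that $|V|\geq2$. The first bound is a weighted form of the classical fact that paths maximize the mean distance. Number the vertices $v_1,v_2,\dots$ so that parents precede children, and put $t_k:=\sum_{i<k}m_{v_i}$. For fixed $k$, list $v_1,\dots,v_{k-1}$ as $u_1,u_2,\dots$ in order of increasing tree distance from $v_k$. The tree path from $v_k$ to $u_i$ lies in $\{v_k,u_1,\dots,u_i\}$, so $r(v_k,u_i)\leq\rho(2m_*+\sum_{j<i}m_{u_j})$. Comparing sums with integrals, we get
\begin{align*}
\sum_km_{v_k}\sum_im_{u_i}r(v_k,u_i)\leq\rho\sum_km_{v_k}\Big(\frac{t_k^2}2+2m_*t_k\Big)\leq\rho\Big(\frac{A^3}6+m_*A^2\Big).
\end{align*}
Now \eqref{kirchhoff} gives \eqref{net1}.

For the second bound, we first cut the tree into light pieces. As long as the remaining tree has mass greater than $\eps^2A$, choose a vertex farthest from the root whose remaining subtree has mass greater than $\eps^2A$, and delete this subtree. Let $Z$ consist of the chosen vertices and the root. Then $|Z|\leq1+\eps^{-2}$, and each component $U$ of the original tree minus $Z$ has mass at most $\eps^2A$.

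Put $\tau:=\eps\nu_1$. In this proof, $G$ denotes the inverse of the matrix of $\cE+\tau\|\cdot\|^2$ on the functions vanishing on $Z$. These form a subspace of codimension $|Z|$, so the min-max principle gives
\begin{align}\label{interlace}
T_\cN\leq\frac1{\eps^2\nu_1}+(1+\eps)\sum_{j\geq|Z|}\frac1{\nu_j+\tau}\leq\frac1{\eps^2\nu_1}+(1+\eps)\sum_{v\notin Z}m_vG(v,v).
\end{align}
As an operator on $L^2(V,m)$, the kernel $G$ is at most the resolvent without boundary conditions. If $\varphi\neq0$ is supported in a component $U$, its projection to the constants has squared norm at most $\eps^2\|\varphi\|^2$. Hence
\begin{align}\label{normU}
\langle\varphi,G\varphi\rangle\leq\Big(\frac1{\nu_1+\tau}+\frac{\eps^2}\tau\Big)\|\varphi\|^2<\Lambda\|\varphi\|^2,\qquad\Lambda:=\frac{1+\eps}{\nu_1}.
\end{align}

The quotient $G(u,v)/G(v,v)$ is the probability that the random walk of $\cN$, started at $u$ and killed at rate $\tau$ and on $Z$, visits $v$. By the Markov property,
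\begin{align}\label{markov}
0\leq G(u,v)\leq G(v,v),\qquad G(u,w)\,G(v,v)\geq G(u,v)\,G(v,w).
\end{align}
Fix $U$, and let $o$ be its vertex closest to the root. Put $\theta_o:=0$ and $s_o:=G(o,o)$. Since $o'\in Z$, we have $s_o\leq r(o,o')\leq\rho m_o$. For the other $v\in U$, put
\begin{align*}
\theta_v:=\frac{G(v,v')}{G(v',v')}\in[0,1],\qquad s_v:=G(v,v)-\frac{G(v,v')^2}{G(v',v')}.
\end{align*}
Then $0\leq s_v\leq G(v,v)-2G(v,v')+G(v',v')\leq r(v,v')\leq\rho m_v$. In the notation of Lemma~\ref{tree}, we have $R_v=G(v,v)$.

Let $K$ be the Gram matrix of the linear forms $\xi\mapsto\phi_v$. It agrees with $G$ on the diagonal. If $u=u_0,\dots,u_n=w$ is a path in $U$ with $n\geq1$, the recursion for $\phi$ and \eqref{markov} give
\begin{align*}
0\leq K(u,w)=\frac{\prod_{i=1}^nG(u_{i-1},u_i)}{\prod_{i=1}^{n-1}G(u_i,u_i)}\leq G(u,w).
\end{align*}
By \eqref{normU}, the norm of $K$ on $L^2(U,m)$ is therefore less than $\Lambda$. This norm is the squared norm of the map $\xi\mapsto\phi$, so Lemma~\ref{tree} applies. Summing its conclusion over all $U$ and inserting the result into \eqref{interlace} proves \eqref{net2}.
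\end{proof}
\end{nn}

\section{Sharp bounds for the small eigenvalues}

From now on, graphs may have loops and multiple edges.

\begin{nn}\label{cells}
\textbf{Lemma.} \emph{There are a partition of $X$, up to a null set, into cells $X_v$ with $2\pi\leq\mu(X_v)\leq C$, and a connected graph $\cG$ on the set of cells with degrees at most $C$, which have the following properties.}

\emph{{\rm(a)} Each short geodesic corresponds to an edge of $\cG$. A cell of area less than $4\pi$ is a pair of pants or a one-holed torus bounded by short geodesics, and its edges are those given by its boundary curves.}

\emph{{\rm(b)} If $f_v$ denotes the mean of $f$ over $X_v$, then $\sum_v\int_{X_v}|f-f_v|^2\mu\leq C\|\nabla f\|^2$.}

\emph{{\rm(c)} For each $f$, there are numbers $\eta_e\geq0$ with $\sum_e\eta_e^2\leq C\|\nabla f\|^2$ such that, for every edge $e=uv$,
\begin{align*}
|f_u-f_v|\leq\sqrt{\pi/\ell_\gamma}\;\|\nabla f\|_{L^2(\cC_\gamma)}+\eta_e
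\end{align*}
if $e$ corresponds to the short geodesic $\gamma$, and $|f_u-f_v|\leq\eta_e$ otherwise.}
\begin{proof}
Let $Y$ be a component of the complement of the short geodesics. Its area is a multiple of $2\pi$. Removing the open collars from $Y$ leaves a connected set, in which we choose a maximal $\frac1{10}$-separated set of points $p$. The discs $B_p$ of radius $1/2$ about these points are embedded and lie in $Y$. Call two points neighbors if their distance is at most $1/5$. This defines a connected graph of bounded degree.

Assign each half-collar $H$ of $Y$ to a point $p$ within distance $1/10$ of its outer boundary. Then $H\cap B_p$ contains a disc of radius $1/10$, so each point receives a bounded number of half-collars. Let $Q_p^*$ be the union of these half-collars and $B_p$. The sets $Q_p^*$ have bounded area and cover $Y$ with bounded overlap. Partition $Y$ into measurable sets $Q_p\subset Q_p^*$, each containing the disc of radius $1/20$ about $p$.

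If $\mu(Y)=2\pi$, we take $Y$ as a cell. Otherwise, we take a rooted spanning tree of the neighbor graph and repeatedly cut off a minimal descendant subtree whose sets $Q_p$ have total area at least $4\pi$. Any final remainder is joined to the last subtree cut off. This gives connected groups of boundedly many points, and the union of the $Q_p$ over a group is a cell. In $\cG$, a short geodesic joins the cells to whose points its two half-collars are assigned. We also join two distinct cells of $Y$ if they contain neighboring points. This proves (a).

Let $f_p$ be the mean of $f$ over $B_p$, and let $e_v$ be the sum of $\int_{Q_p^*}|\nabla f|^2\mu$ over the points of the cell $v$. Then $\sum e_v\leq C\|\nabla f\|^2$. We apply the Poincar\'e inequality on each $B_p$ and the first inequality of \eqref{hardy} on each $H$. Neighboring discs overlap in area at least $c$, and so do $B_p$ and each of its half-collars. Consequently, the numbers $f_p$ and $f_H$ belonging to $v$ differ from each other by at most $C\sqrt{e_v}$, and $\int_{X_v}|f-f_p|^2\mu\leq Ce_v$. In particular, these numbers are within $C\sqrt{e_v}$ of $f_v$, and (b) holds. The same overlaps and the second inequality of \eqref{hardy} give (c) with $\eta_{uv}=C(\sqrt{e_u}+\sqrt{e_v})$.
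\end{proof}
\end{nn}

\begin{nn}\label{small}
\textbf{Proposition.} \emph{For $0<\eps\leq1$ and $0<\ell\leq\min\{\ell_X,\eps^2\}$, we have}
\begin{align}
T_X&\leq(1+C\eps)\,\frac{\pi^2g^2}\ell+C_\eps\,\frac g\ell,\label{T1}\\
T_X&\leq(1+C\eps)\sqrt{\frac38}\,\frac{\pi^2g}{\sqrt{\ell\lambda_1}}+C_\eps\Big(\frac g\ell+\frac1{\lambda_1}\Big).\label{T2}
\end{align}
\begin{proof}
We construct a network to which Proposition~\ref{network} applies with $\rho$ close to $3/(8\ell)$.

(i) \emph{The tree.} Put $n:=\lceil10/\eps\rceil$. We grow a tree $W$ in $\cG$, starting from a single root. As long as some cell has distance $n$ from $W$, we adjoin a shortest path $v_0,v_1,\dots,v_n$ from $W$ to this cell. At the end, every cell is within distance $n$ of $W$.

To each adjoined path we associate the set $U$ consisting of $v_3,\dots,v_n$ and their neighbors. These cells have distance at least $2$ from the previous tree and at most $1$ from the enlarged tree. Thus the sets $U$ are pairwise disjoint and do not contain the root. We write $|v|:=\mu(X_v)/2\pi\geq1$ and $|U|:=\sum_{v\in U}|v|$.

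Put $t_i:=1/2$ if $v_{i-1}$ and $v_i$ are joined by at least two short geodesics, and $t_i:=1$ otherwise. We claim that
\begin{align}\label{threequarters}
\sum_{i=1}^nt_i\leq\frac34|U|+3\leq\frac34(1+\eps)|U|.
\end{align}
For $3\leq i\leq n-1$, let $a_i$ be $|v_i|$ plus one third of the number of cells adjacent to $v_i$ which are not on the path. A cell is adjacent to at most three vertices of a shortest path, so $\sum a_i\leq|U|$. We check that
\begin{align*}
\frac{t_i+t_{i+1}}2\leq\frac34\,a_i.
\end{align*}
This is clear if $|v_i|\geq2$. Otherwise $v_i$ is a pair of pants, with one edge to $v_{i-1}$ and one to $v_{i+1}$. If its third edge also leads to one of these, the left-hand side is $3/4$. If not, the third edge leaves the path, and $a_i\geq4/3$. Summing over $i$ gives the first inequality in \eqref{threequarters}. The second follows from $|U|\geq n-2$.

(ii) \emph{The masses.} For each path, divide the union of the cells of $U$ into $n$ measurable parts with areas proportional to $t_1,\dots,t_n$, and give the $i$-th part to $v_i$. Give each cell outside the sets $U$ to a nearest vertex of $W$. This defines a partition of $X$ into sets $\widehat X_v$ $(v\in W)$ of positive area $m_v$. By \eqref{threequarters},
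\begin{align}\label{mass}
m_{v_i}\geq\frac{8\pi t_i}{3(1+\eps)}.
\end{align}
The set $\widehat X_v$ meets only cells within distance $n+1$ of $v$. Since $\cG$ has bounded degree, we have $m_v\leq C_\eps$, and Lemma~\ref{cells} (b), (c) give
\begin{align}\label{coarse}
\sum_{v\in W}\int_{\widehat X_v}|f-f_v|^2\mu\leq\frac{C_\eps}\ell\,\|\nabla f\|^2.
\end{align}

(iii) \emph{The network.} For $\varphi\in\mathbb R^W$, define
\begin{align*}
\cE(\varphi):=\min_{f\in H^1(X)}\Big(\|\nabla f\|^2+\eps\sum_{v\in W}\int_{X_v}|f-\varphi_v|^2\mu\Big).
\end{align*}
The minimizer is unique and depends linearly on $\varphi$. The quadratic form $\cE$ vanishes exactly on the constants. It satisfies $\cE(|\varphi|)\leq\cE(\varphi)$, so its off-diagonal coefficients are non-positive. Hence $\cE$ and the masses $m_v$ define a network $\cN$ of total mass $A$.

By Lemma~\ref{cells} (c), averaged over two edges when $t_i=1/2$, we have
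\begin{align*}
|f_{v_i}-f_{v_{i-1}}|\leq\big(\sqrt{\pi t_i/\ell}+C\big)\|\nabla f\|.
\end{align*}
Moreover, $2\pi|\varphi_v-f_v|^2\leq\int_{X_v}|f-\varphi_v|^2\mu$. The Cauchy--Schwarz inequality and $\ell\leq\eps^2$ now give
\begin{align*}
r(v_i,v_{i-1})\leq\big(\sqrt{\pi t_i/\ell}+C\big)^2+\frac1\eps\leq(1+C\eps)\frac{\pi t_i}\ell.
\end{align*}
In view of \eqref{mass}, Proposition~\ref{network} applies with $\rho=(1+C\eps)\cdot3/(8\ell)$ and $m_*=C_\eps$.

(iv) \emph{The spectra.} We regard functions on $W$ as step functions on the sets $\widehat X_v$. The map $Jf:=(f_v)_{v\in W}$ satisfies $\cE(Jf)\leq(1+C\eps)\|\nabla f\|^2$ by Lemma~\ref{cells} (b). Thus \eqref{compare} and \eqref{coarse} give $1/\lambda_j\leq(1+C\eps)/\nu_j+C_\eps/\ell$, whence
\begin{align*}
T_X\leq(1+C\eps)T_\cN+C_\eps\,g/\ell.
\end{align*}
Conversely, the minimizer $f$ for $\varphi$ satisfies $\|\nabla f\|^2\leq\cE(\varphi)$. It also satisfies $\|f-\varphi\|^2\leq C_\eps\,\cE(\varphi)/\ell$, by \eqref{coarse} and $\sum m_v|\varphi_v-f_v|^2\leq C_\eps\,\cE(\varphi)$. So \eqref{compare} gives
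\begin{align*}
\nu_1^{-1/2}\leq\lambda_1^{-1/2}+C_\eps\,\ell^{-1/2}.
\end{align*}
Combining the last two displays with \eqref{net1}, \eqref{net2}, and $A\leq4\pi g$ proves the proposition.
\end{proof}
\end{nn}

For the lower bounds, we need a comparison in both directions for surfaces glued from pairs of pants.

\begin{nn}\label{pants}
\textbf{Lemma.} \emph{Let $X$ be glued from pairs of pants along a connected cubic graph, with boundary lengths $\ell_e\leq\ell_*\leq1$. Then $\ell_X=\min\ell_e$. Let $\nu_j$ be the eigenvalues of the graph with masses $2\pi$ and conductances $\ell_e/\pi$. For $1\leq j\leq2g-3$, we have}
\begin{align*}
\lambda_j^{-1/2}\leq(1+C\sqrt{\ell_*})\,\nu_j^{-1/2}+C,\qquad\nu_j^{-1/2}\leq(1+C\ell_*)\,\lambda_j^{-1/2}+C.
\end{align*}
\begin{proof}
The $3g-3$ boundary curves exhaust the short geodesics, so the cells of Lemma~\ref{cells} are the pairs of pants. The first inequality is \eqref{compare} for $Jf=(f_v)$, by parts (b) and (c) of that lemma and Minkowski's inequality. For the second, let $J\varphi$ equal $\varphi_v$ on $X_v$ outside the collars and be linear in $x$ on each collar. Its Dirichlet integral is $\sum_{e=uv}(\varphi_u-\varphi_v)^2/h_e\leq(1+C\ell_*)\cE(\varphi)$. By \eqref{hardy}, it differs from the step function $\varphi$ by at most $C\cE(\varphi)^{1/2}$ in norm. Hence \eqref{compare} applies again.
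\end{proof}
\end{nn}

\section{Sharp bounds for Faltings's delta function}

\begin{nn}\label{upper}
\textbf{Theorem.} \emph{Let $X\to X_0$ be an unramified covering, possibly trivial, of compact Riemann surfaces of genus at least two, and put $g=g_X$. Let $0<\eps\leq1$, $0<\ell\leq\min\{\ell_{X_0},\eps^2\}$, and $0<\lambda\leq\min\{\lambda_{X,1},1\}$. Then
\begin{align}
\dF(X)&\leq(1+C\eps)\,\frac{2\pi^2g^2}\ell+C_\eps\,\frac g\ell,\label{U1}\\
\dF(X)&\leq(1+C\eps)\sqrt{\frac32}\,\frac{\pi^2g}{\sqrt{\ell\lambda}}+C_\eps\Big(\frac g\ell+\frac1\lambda\Big),\label{U2}\\
\dF(X)&\leq(1+C\eps)\,\frac{8\pi^2g}{3\ell}+C_\eps\,\frac g\lambda.\label{U3}
\end{align}
Here $C$ is absolute, $C_\eps$ depends only on $\eps$, and both are effectively computable.}
\begin{proof}
We have $\ell_X\geq\ell_{X_0}\geq\ell$, so $L_X\leq3g/\ell$. Since $12\log(1+x)\leq\eps x+C_\eps$, the upper bound in \eqref{twosided} gives $\dF(X)\leq(2+\eps)T_X+C_\eps g/\ell$. Thus \eqref{U1} and \eqref{U2} follow from Proposition~\ref{small}.

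From \eqref{refined}, Lemma~\ref{energy}, and $T_X\leq2g/\lambda$, we obtain
\begin{align*}
\dF(X)\leq(1+\eps)\frac{8\pi^2}3L_X+C_\eps\,g\Big(\frac1\lambda+\log\frac2\ell\Big).
\end{align*}
We insert Lemma~\ref{count} and use that $C_\eps\log(2/\ell)\leq\eps/\ell+C_\eps'$ for a suitable $C_\eps'$. This gives \eqref{U3}.
\end{proof}
\end{nn}

\begin{nn}\label{cor}
\textbf{Corollary.} \emph{For $X\to X_0$ as above and $\ell=\min\{1,\ell_{X_0}\}$, we have
\begin{align}\label{U4}
\dF(X)\leq C\bigg(\frac g\ell+\min\bigg\{\frac{g^2}\ell,\frac g{\sqrt{\ell\lambda_{X,1}}}\bigg\}\bigg).
\end{align}
We also have the numerical bound}
\begin{align*}
\dF(X)\leq g\Big(\frac{28}{\lambda_{X,1}}+\frac{210}{\ell_{X_0}}+15000\Big).
\end{align*}
\begin{proof}
By \eqref{twosided}, we have $\dF(X)\leq14T_X+70L_X+15000g$, which gives the numerical bound. Now take $\eps=1$ in Proposition~\ref{small}. By \eqref{T1},
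\begin{align}\label{gap}
1/\lambda_1\leq T_X\leq Cg^2/\ell,
\end{align}
so the term $1/\lambda_1$ in \eqref{T2} is at most $Cg/\sqrt{\ell\lambda_1}$. This proves \eqref{U4}.
\end{proof}
\end{nn}

\begin{nn}\label{examples}
\textbf{Three families of surfaces.} The following examples are modeled on the necklace graphs and expander constructions used for random walks; see \cite{AF} and \cite{OP}.

For every even $N\geq2$, fix a connected cubic graph $\mathcal X_N$ on $N$ vertices whose first non-zero eigenvalue is at least $c$. Such expanders exist by \cite{Bol} and Cheeger's inequality. Suppose that a graph is partitioned into connected sets of at most $b$ vertices, and that contracting these sets gives $\mathcal X_N$ up to loops and multiplicities. Then its first non-zero eigenvalue is at least $c_b$, as one sees by comparing a function with its values at one vertex of each set.

For $0<\ell\leq1$, let $X_0(\ell)$ be a surface of genus two glued along the dumbbell graph, that is, two loops joined by an edge, with all three lengths equal to $\ell$. Let $\mathcal B$ be a connected bipartite graph with $g-1$ edges. Replacing each vertex of degree $n$ by a cycle of length $n$ gives a cubic graph which covers the dumbbell. It therefore determines an unramified covering $X_{\mathcal B}\to X_0(\ell)$ of genus $g$ and systole $\ell$. We denote by $\cN$ this cubic graph with unit masses and conductances. The eigenvalues $\nu_j$ in Lemma~\ref{pants} are $\ell/(2\pi^2)$ times those of $\cN$. By that lemma and Minkowski's inequality,
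\begin{align}\label{lowerT}
\sqrt{2\pi^2T_\cN/\ell}\leq(1+C\ell)\sqrt{T_{X_{\mathcal B}}}+C\sqrt g.
\end{align}

(I) \emph{Chains.} Let $\mathcal B$ be a path. Then $\cN$ is a row of $2g-2$ vertices, joined alternately by single and double edges, with a loop at each end. Thus $r(i,j)=\frac34|i-j|+O(1)$, and \eqref{kirchhoff} gives $T_\cN=g^2/2+O(g)$. By \eqref{lowerT} and \eqref{twosided},
\begin{align}\label{L1}
\dF(X_{\mathcal B})\geq(1-o(1))\,2\pi^2g^2/\ell\qquad(g\to\infty,\ \ell\to0).
\end{align}

(II) \emph{Expanders with legs.} Let $N\geq2$ be even, and assume that $k:=2g/N$ and $1/\ell$ exceed a large absolute constant. Subdivide every edge of $\mathcal X_N$ once and attach a path to each original vertex. Choose the lengths of these paths as equal as possible so that the resulting graph $\mathcal B$ has $g-1$ edges. Then $\cN$ consists of a core with $7N$ vertices and first non-zero eigenvalue at least $c$, together with $N$ legs. Each leg is a chain as in (I) with $k+O(1)$ vertices, attached to the core at one base vertex.

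The resistance between the $i$-th vertex of one leg and the $j$-th vertex of another is at least $\frac34(i+j)-C$. Hence \eqref{kirchhoff} gives $T_\cN\geq\frac38(N-1)k^2(1-C/k)$. By \eqref{lowerT} and \eqref{twosided},
\begin{align}\label{L2}
\dF(X_{\mathcal B})\geq\Big(1-C\ell-\frac C{\sqrt k}\Big)\Big(1-\frac1N\Big)\frac{3\pi^2gk}\ell.
\end{align}

To estimate the spectral gap, let $\varphi$ first be a function on one leg which vanishes at its base. Place the vertices on a half-line with spacings $1,\frac12,1,\frac12,\dots$, interpolate linearly, and extend by a constant. The resulting function has Dirichlet integral $\cE(\varphi)$. On an interval of length $\frac34k+O(1)$, it differs in norm by at most $C\cE(\varphi)^{1/2}$ from the step function with value $\varphi_i$ on $[\frac34(i-1),\frac34i]$. Wirtinger's inequality therefore gives
\begin{align*}
\|\varphi\|\leq\Big(\sqrt{\frac43}\cdot\frac2\pi\cdot\frac{3k}4+C\Big)\cE(\varphi)^{1/2}=\Big(\frac{\sqrt3\,k}\pi+C\Big)\cE(\varphi)^{1/2}.
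\end{align*}
Now let $\varphi$ be any function on $\cN$ with mean zero on the core. The function which agrees with $\varphi$ on the core and takes its base value along each leg has norm at most $C\sqrt k\,\cE(\varphi)^{1/2}$. Subtracting it and using the preceding estimate, we get $\|\varphi\|\leq(\sqrt3\,k/\pi+C\sqrt k)\,\cE(\varphi)^{1/2}$. The min-max principle and Lemma~\ref{pants} then yield
\begin{align}\label{L2gap}
\lambda_{X_{\mathcal B},1}^{-1/2}\leq\Big(1+C\sqrt\ell+\frac C{\sqrt k}\Big)\,k\sqrt{\frac6\ell}.
\end{align}

(III) \emph{Expanders with loops.} Fix an integer $k\geq1$. If $g<10k$, take a trivalent tree with $g$ leaves and attach a loop to each leaf. Otherwise, put $N:=2\lfloor g/(10k)\rfloor$, subdivide every edge of $\mathcal X_N$ once, and join each new vertex by an edge to a binary tree with loops at its leaves. We use $g-1-N/2$ such loops in total, distributed as equally as possible, so that each tree has between $1$ and $Ck$ of them.

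In both cases we obtain a cubic graph with $2g-2$ vertices and first non-zero eigenvalue at least $c_k$. We give length $\ell$ to the attached loops and length $1$ to all other edges. Loops do not contribute to $\cE$, so by Lemma~\ref{pants} the glued surface $X$ satisfies
\begin{align}\label{L3}
\ell_X=\ell,\qquad\lambda_{X,1}\geq c_k,\qquad L_X\geq\Big(1-\frac1{5k}\Big)\frac g\ell.
\end{align}
\end{nn}

\begin{nn}\label{optimal}
\textbf{Theorem.} \emph{{\rm(a)} There is an absolute constant $c_0>0$ such that \eqref{order} holds for all $g\geq2$, $0<\ell\leq c_0$, and $0\leq\lambda\leq c_0$.}

\emph{{\rm(b)} The asymptotics \eqref{asymp} hold along every sequence with $g\to\infty$, $\ell\to0$, and $\lambda\to0$ in the respective range. In the first two ranges, they remain true if the supremum is restricted to unramified coverings of $X_0(\ell)$. In particular, none of the three leading constants in Theorem~\ref{upper} can be lowered.}
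\begin{proof}
(a) The upper bound follows from \eqref{U4}. Put $k_0:=\min\{g,\sqrt{\ell/\lambda}\}$, with $k_0=g$ for $\lambda=0$. We have to show that $M(g,\ell,\lambda)\geq c(1+k_0)g/\ell$. If $c_0$ is small, family (III) with $k=1$ is admissible, and \eqref{twosided} gives $M(g,\ell,\lambda)\geq g/\ell$. We may therefore assume that $k_0$ exceeds a large absolute constant. In family (II), choose $N$ so that $k_0/10\leq k\leq k_0/5$. By \eqref{L2gap}, the first eigenvalue is at least $\ell/(25k^2)\geq\lambda$. By \eqref{L2}, the delta function is at least $ck_0g/\ell$.

(b) The upper bounds follow from \eqref{U1}, \eqref{U2}, and \eqref{U3}, respectively. Indeed, for fixed $\eps$ the term with $C_\eps$ is of smaller order than the main term, and we then let $\eps\to0$.

In the first range, the condition $\lambda_{X,1}\geq\lambda$ is eventually automatic by \eqref{gap}, so the lower bound is \eqref{L1}.

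In the second range, both $k_1:=\sqrt{\ell/(6\lambda)}$ and $g/k_1$ tend to infinity. For fixed $0<\eps<1$, we can thus choose $N\to\infty$ in family (II) with $k\sim(1-\eps)k_1$. These surfaces are eventually admissible by \eqref{L2gap}. By \eqref{L2}, their delta function is at least
\begin{align*}
(1-\eps-o(1))\,\frac{3\pi^2gk_1}\ell=(1-\eps-o(1))\sqrt{\frac32}\,\frac{\pi^2g}{\sqrt{\ell\lambda}}.
\end{align*}

In the third range, take family (III) with $k$ fixed. It is eventually admissible because $\lambda\to0$. By \eqref{L3}, we have $T_X+g\log(2/\ell)=o(L_X)$, and Lemma~\ref{energy}, applied with the gap $c_k$, gives $E_X\sim\pi L_X/3$. Hence \eqref{refined} yields $\dF(X)\sim\frac83\pi^2L_X$. Using \eqref{L3} once more and letting $k\to\infty$ completes the proof.
\end{proof}
\end{nn}

\begin{nn}
\textbf{Remark.} The exponents of $g$ and $\lambda_{X,1}$ in \eqref{U4} are also optimal over every fixed base $X_0$. Following B.~Randol \cite{Ran}, consider the cyclic coverings $X_n$ of degree $n$ defined by a smooth map $u\colon X_0\to\mathbb R/\mathbb Z$ which is surjective on fundamental groups. The test function $e^{2\pi iu/n}$ on $X_n$ shows that $\lambda_{X_n,1}=O_{X_0}(n^{-2})$. For large $n$, it then follows from \eqref{twosided}, \eqref{U4}, and \eqref{gap} that
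\begin{align*}
\dF(X_n)\asymp_{X_0}g_{X_n}^2\asymp_{X_0}g_{X_n}\big/\sqrt{\lambda_{X_n,1}}.
\end{align*}
\end{nn}

\section{Application to Parshin's covering construction}

\begin{nn}\label{ramified}
\textbf{Corollary.} \emph{Let $X\to X_0$ be a possibly ramified covering of compact Riemann surfaces of genus at least two. Let $r_0$ be the minimum of $1$, $\ell_{X_0}$, and the distances between distinct branch points in $X_0$. Then \eqref{U4} holds with $\ell=r_0$. In particular, $\dF(X)\leq Cg_X^2/r_0$.}
\begin{proof}
As in \cite[Corollary~6.4]{JK2}, it suffices to show that $\ell_X\geq r_0$. Suppose that $X$ has a closed geodesic of length less than $r_0$. By the Schwarz--Pick lemma, its image lies in an open disc of radius $r_0/2$ in $X_0$. This disc is embedded and contains at most one branch point, so every component of its preimage is a disc. The geodesic would then be contractible, which is impossible.
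\end{proof}
\end{nn}

\begin{nn}
\textbf{Parshin's coverings.} Let $X$ now be a curve of genus at least two over a number field. Parshin's construction attaches to a rational point $P$ a covering $X_P\to X$ which is branched only over $P$, and whose genus is effectively bounded in terms of $g_X$. For an archimedean place $v'$ of its field of definition above a place $v$, the estimate for $\dF(X_{P,v'})$ in \cite[Section~7]{JK2} is exponential in $g_{X_P}$. It also contains the minimum of a spectral quantity over all $P$, which is obtained there by compactness. Corollary~\ref{ramified} gives instead
\begin{align*}
\dF(X_{P,v'})\leq\frac{C\,g_{X_P}^2}{\min\{1,\ell_{X_v}\}}
\end{align*}
for all $P$, with an effective absolute constant $C$. This makes the contribution of the delta function to Parshin's argument effective. It does not address the other steps of that argument, and so gives no bound for the height of $P$.
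\end{nn}

\section*{A. Appendix}

We prove here the properties of the function used in Lemma~\ref{tree}. Writing $\alpha=\arctan y$ and $x_+=\max\{x,0\}$, we put
\begin{align*}
\cD:=\{(R,y)\in[0,\infty)^2\mid R+\alpha<\pi/2\},\qquad\Psi(R,y):=\alpha\Big(R+\frac\alpha2-\frac\pi4\Big)_+.
\end{align*}

\textbf{A.1. Lemma.} \emph{{\rm(a)} On $\cD$, the function $\Psi$ is superadditive in $y$, and $\Psi(R,y)\geq(R-\pi/4)\,y$.}

\emph{{\rm(b)} If $R,s,\alpha\geq0$ and $R+s+\alpha<\pi/2$, then}
\begin{align*}
\Psi(R+s,\tan\alpha)+s\Big(R+\frac s2-\frac\pi4\Big)\leq\Psi(R,\tan(\alpha+s)).
\end{align*}

\emph{{\rm(c)} If $0\leq\theta\leq1$, $z\geq0$, and $(R,\theta^2z)\in\cD$, then $(\theta^2R,z)\in\cD$ and $\Psi(\theta^2R,z)\leq\Psi(R,\theta^2z)$.}
\begin{proof}
(a) The quotient $\Psi(R,y)/y$ tends to $(R-\pi/4)_+$ as $y\to0$, so it suffices to show that it is non-decreasing in $y$. Where it is positive, its logarithmic derivative with respect to $\alpha$ equals
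\begin{align*}
\Big(\frac1\alpha-\cot\alpha\Big)+\Big(\frac1{2R+\alpha-\pi/2}-\tan\alpha\Big).
\end{align*}
The first bracket is non-negative. So is the second, because $0<2R+\alpha-\pi/2<\pi/2-\alpha$ and $\tan\alpha\leq1/(\pi/2-\alpha)$.

(b) If $R+s+\alpha/2\leq\pi/4$, the left-hand side is at most $0$. Otherwise it equals
\begin{align*}
\int_R^{R+s+\alpha}\Big(t-\frac\pi4\Big)\mathrm dt=(\alpha+s)\Big(R+\frac{\alpha+s}2-\frac\pi4\Big),
\end{align*}
which is at most the right-hand side.

(c) The case $\theta=0$ is clear, since $\Psi(0,z)=0$. The domain $\cD$ is described by $R<\pi/2$ and $y\tan R<1$, and $\tan(\theta^2R)\leq\theta^2\tan R$ by convexity. This proves the first claim. For the second, it suffices to show that $\Psi$ is non-decreasing in $R$ along the curves $Ry=\mathrm{const}$. Where $\Psi>0$, we have
\begin{align*}
R\,\frac{\partial\Psi}{\partial R}-y\,\frac{\partial\Psi}{\partial y}=R\alpha-\sin\alpha\cos\alpha\,\Big(R+\alpha-\frac\pi4\Big),
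\end{align*}
and the last bracket is positive. If $\alpha\leq\pi/4$, the inequality $\sin\alpha\cos\alpha\leq\alpha$ bounds this expression from below by $\alpha(\pi/4-\alpha)\geq0$. If $\alpha>\pi/4$, the inequality $\sin\alpha\cos\alpha\leq\pi/2-\alpha$ bounds it from below by $(2\alpha-\pi/2)(R+\alpha/2-\pi/4)\geq0$.
\end{proof}

\end{document}
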